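\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\theoremstyle{definition}
\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{oss}[teo]{Observation}
\newenvironment{claim}{\par\smallskip\noindent\underline{Claim:}\ }{\par\smallskip}
\newenvironment{claimproof}{\par\noindent\underline{Proof:}\ }{\hfill$\blacksquare$\par\smallskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pro}{\mathbb{P}}

\title{K\"ahler Surfaces without Spherical Classes\\ Need Not Be Aspherical}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct smooth complex projective surfaces whose second homotopy group has infinite rank and whose Hurewicz map $\pi_2\to H_2$ is zero, so that all of their symplectic forms are aspherical. We deduce K\"ahler and non-K\"ahler examples of the latter phenomenon in every even dimension from 4 on, and we show that from dimension 6 on $\pi_2$ can be any finitely generated abelian group.
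\end{abstract}

\section{Introduction}

Much of symplectic topology becomes simpler when spheres have no area. A symplectic form is called \emph{aspherical} if its integral over every map from $S^2$ is zero. This condition excludes the bubbling of pseudoholomorphic spheres, and it is a standard hypothesis in work on the Arnold conjecture (see the survey \cite{KRT08}). It holds trivially if $\pi_2=0$. Gompf proved that it is strictly more general.

\begin{teo}[\cite{Gom98}]\label{gompf}
There are closed symplectic manifolds $(M,\omega)$, both K\"ahler and non-K\"ahler, such that $[\omega]$ and $c_1(M,\omega)$ vanish on all spherical classes, while the spherical classes span a subspace of $H_2(M;\R)$ of arbitrarily large dimension.
\end{teo}

In these examples asphericity is a property of one carefully chosen form, and an arbitrarily small perturbation destroys it. We call a closed manifold \emph{totally aspherical} if it admits a symplectic form and all of its symplectic forms are aspherical. Theorem \ref{gompf} leaves open whether a totally aspherical manifold can have $\pi_2\neq 0$.

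\begin{oss}\label{criterion}
Suppose that the closed manifold $M$ admits a symplectic form. The classes of symplectic forms make up a non-empty open subset of $H^2(M;\R)$, so they span it. Hence $M$ is totally aspherical if and only if the Hurewicz map $\pi_2(M)\to H_2(M;\Z)$ has finite image. In that case the first Chern class of every symplectic form vanishes on $\pi_2(M)$ too.
\end{oss}

The closest result we know is due to Di Cerbo, Dranishnikov and Jauhari \cite{DDJ26}, who treat the cohomological version of the problem. They construct closed manifolds with $\pi_2\neq0$ that have classes in $H^2$ with non-zero top power, all of which vanish on $\pi_2$. Their four-dimensional examples come from symmetric squares of Riemann surfaces by smooth cutting and pasting. The forms they obtain are near-symplectic, and so are allowed to degenerate.

We solve the problem for symplectic manifolds, and in fact for projective ones. The examples satisfy more than is asked, since they have the rational homology of their fundamental group in every degree. All varieties in this paper are defined over $\C$.

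\begin{teo}[Main Result]\label{main}
Let $n\geq2$ be even, and let $d_0,\dots,d_n$ be positive integers. There is a smooth projective $n$-fold $X$, with universal cover $\widetilde X$, such that
\begin{enumerate}
\item $K_X$ is ample, $X$ has a finite map of degree $2^n$ onto an abelian variety, and the Euler number of $X$ is $2^n\sum_i\prod_{j\neq i}d_j$;
\item $\widetilde X$ is homotopy equivalent to an infinite bouquet of $n$-spheres;
\item the map $H_k(\widetilde X;\Z)\to H_k(X;\Z)$ is zero for all $k>0$, and therefore the Hurewicz map $\pi_k(X)\to H_k(X;\Z)$ is zero for all $k\geq2$;
\item the classifying map $X\to K(\pi_1(X),1)$ is an isomorphism on homology with coefficients in $\Z[\frac12]$.
\end{enumerate}
\end{teo}

For $n=2$ these are totally aspherical K\"ahler surfaces whose $\pi_2$ is free abelian of infinite rank. Products and symplectic sums then give the following.

\begin{cor}\label{alldim}
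For every $n\geq2$, each of the following classes contains infinitely many homotopy types of totally aspherical manifolds of real dimension $2n$:
\begin{enumerate}
\item smooth projective varieties with ample canonical bundle and with $\pi_2$ of infinite rank;
\item closed symplectic manifolds with $\pi_2\neq0$ and odd first Betti number, which are thus not homotopy equivalent to compact K\"ahler manifolds.
\end{enumerate}
\end{cor}

Two facts combine to give Theorem \ref{main}. One is due to Dimca, Papadima and Suciu \cite{DPS09}. They studied the smooth fibres of a map from a product of curves to an elliptic curve, and they showed that the first higher homotopy group of such a fibre is freely generated, over the group ring, by vanishing spheres.

The other is that this map is invariant under an involution whose fixed points are exactly the critical points. The involution is free on a smooth fibre, and it is the antipodal map on every vanishing sphere. In the quotient each of these spheres wraps twice around a real projective space of even dimension. It remains essential in homotopy and becomes zero in homology.

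In real dimension at least 6, a different construction allows us to prescribe $\pi_2$.

\begin{teo}\label{prescribed}
Let $B$ be an aspherical smooth projective variety of dimension $n\geq3$, for instance an abelian variety, and let $G$ be a finitely generated abelian group. There is a totally aspherical smooth projective variety $Y$ with a finite surjective map $Y\to B$ and with $\pi_2(Y)\cong G$. If $G$ is finite, all finite \'etale covers of $Y$ are totally aspherical as well.
\end{teo}

\section{A fibre with antipodally symmetric vanishing spheres}

We begin with the varieties of \cite{DPS09}. Fix $n\geq 2$ and an elliptic curve $E=\C/\Lambda$. For $0\leq i\leq n$, let $f_i:C_i\to E$ be a double cover branched over a set $B_i$ of $2d_i$ points, with covering involution $\iota_i$. The curve $C_i$ has genus $d_i+1\geq2$. Set
\begin{equation}
W=C_0\times\dots\times C_n,\qquad \sigma=(\iota_0,\dots,\iota_n),\qquad h(p_0,\dots,p_n)=\sum_{i=0}^n f_i(p_i).
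\end{equation}
The map $h:W\to E$ satisfies $h\circ\sigma=h$. Its differential vanishes at $p$ if and only if every $p_i$ is a ramification point of $f_i$, that is, if and only if $\sigma(p)=p$. At such a point we can choose a coordinate $z_i$ on each $C_i$ with $f_i=f_i(p_i)+z_i^2$. In these coordinates
\begin{equation}\label{local}
h(z)=h(p)+z_0^2+\dots+z_n^2,\qquad \sigma(z)=-z.
\end{equation}

Let $t\in E$ be a regular value, and put $F=h^{-1}(t)$. Then $F$ is smooth and projective of dimension $n$, and $\sigma$ acts freely on it. We will also use
\begin{equation}
\widehat W=\{(p,w)\in W\times\C \mid h(p)=w \bmod\Lambda\},\qquad \hat h(p,w)=w,
\end{equation}
on which $\sigma$ acts through the first factor. The map $\hat h:\widehat W\to\C$ is proper. Its set $Q$ of critical points is infinite, and only finitely many of them lie over any bounded set. We fix a lift $w_0\in\C$ of $t$ and identify $F$ with $\hat h^{-1}(w_0)$.

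The next statement is proved in \cite{DPS09}, except for the part concerning $\sigma$. We give the argument in full, since that part depends on how the cells are chosen.

\begin{prop}\label{cells}
The manifold $\widehat W$ is connected and aspherical. There are maps $e_q:(D^{n+1},S^n)\to(\widehat W,F)$, indexed by $q\in Q$, with the following properties, where $v_q=e_q|_{S^n}$.
\begin{enumerate}
\item We have $e_q(-x)=\sigma(e_q(x))$ for all $x\in D^{n+1}$.
\item The group $H_k(\widehat W,F;\Z)$ is zero for $k\neq n+1$. For $k=n+1$ it is free on the classes of the $e_q$.
\item The fibre $F$ is connected, and $\pi_1(F)\to\pi_1(\widehat W)$ is an isomorphism.
\item The reduced integral homology of the universal cover $\widetilde F$ is concentrated in degree $n$. There it is free on the classes of the lifts of the $v_q$.
\end{enumerate}
\end{prop}

\begin{proof}
A ramified double cover does not factor through a non-trivial unramified cover, so $f_0$ is surjective on fundamental groups. The same is then true of $h$. Thus $\widehat W$ is a connected covering space of $W$, and it is aspherical because $W$ is.

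Choose a $\sigma$-invariant Riemannian metric on $W$. Over the regular values of $\hat h$, the orthogonal complements to the fibres define a parallel transport, which commutes with $\sigma$. In particular, moving $w_0$ along a path of regular values changes the inclusion $F\subset\widehat W$ by a $\sigma$-equivariant isotopy. Such an isotopy does not affect the statement. We may therefore assume that $w_0$ lies on none of the countably many real lines through two distinct critical values.

Let $q\in Q$, let $c=\hat h(q)$, and put $\gamma(\tau)=c+\tau(w_0-c)$ for $0\leq\tau\leq1$. By the choice of $w_0$, the value $\gamma(\tau)$ is regular for $\tau>0$. Pick $\lambda\in\C$ with $\lambda^2=w_0-c$, and a small $\varepsilon>0$. For $x\in\R^{n+1}$ with $|x|\leq\varepsilon$, let $e_q(x)$ be the point with coordinates $z=\lambda x$ in the chart \eqref{local} at $q$. It lies over $\gamma(|x|^2)$. For $\varepsilon\leq|x|\leq1$, let $e_q(x)$ be the parallel transport of $e_q(\varepsilon x/|x|)$ along $\gamma$ to the fibre over $\gamma(|x|^2)$. Property 1 holds on the small ball by \eqref{local}. It holds on the rest of $D^{n+1}$ because parallel transport commutes with $\sigma$.

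The $e_q$ are Lefschetz thimbles, and the $v_q$ are their vanishing spheres. We use the basic result of Picard--Lefschetz theory (see \cite{Lam81}). Suppose that a proper holomorphic map over a closed disc has only non-degenerate critical points, all over the interior. Join a regular value to the critical values by arcs that meet only at that value. Then the total space has the homotopy type of the regular fibre with one thimble attached for each critical point.

We apply this to the discs of radius $R$ around $w_0$, for a sequence of radii $R\to\infty$ such that no critical value lies on a boundary circle. The same straight segments serve for all of these discs. Every compact subset of $\widehat W$ lies over one of the discs, so the map
\begin{equation}\label{cw}
F\cup_{\{v_q\}}\coprod_{q\in Q}D^{n+1}\longrightarrow\widehat W
\end{equation}
is a weak homotopy equivalence. This gives property 2. The cells have dimension $n+1\geq3$, so it gives property 3 too.

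Let $U$ be the universal cover of $\widehat W$. By property 3, the preimage of $F$ in $U$ is $\widetilde F$. By \eqref{cw}, the homology of the pair $(U,\widetilde F)$ is concentrated in degree $n+1$, where it is free on the lifts of the $e_q$. As $U$ is contractible, the boundary map identifies $H_{k+1}(U,\widetilde F;\Z)$ with the reduced homology of $\widetilde F$ in degree $k$. This proves property 4.
\end{proof}

\section{Totally aspherical manifolds}

\subsection{The quotient by the involution}

We now assume that $n$ is even, and we set
\begin{equation}
X=F/\langle\sigma\rangle .
\end{equation}
This is a smooth projective $n$-fold, and $F\to X$ is a connected \'etale double cover. In particular $\widetilde X=\widetilde F$.

\begin{proof}[Proof of Theorem \ref{main}]
The normal bundle of $F$ in $W$ is trivial. Hence $K_F=K_W|_F$ is ample, and so is $K_X$. The map $(f_1,\dots,f_n):F\to E^n$ is finite of degree $2^{n+1}$ and is $\sigma$-invariant. It induces a finite map
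\begin{equation}\label{mapa}
a:X\longrightarrow E^n
\end{equation}
of degree $2^n$.

Let $k_i\in H^2(W;\Z)$ be the pullback of the canonical class of $C_i$, which has degree $2d_i$. The total Chern class of $F$ is the restriction of $\prod_i(1-k_i)$. The product $\prod_{j\neq i}k_j$ is $\prod_{j\neq i}2d_j$ times the class of a curve $C_i\times\{\mathrm{pt}\}$, and $h$ has degree 2 on this curve. Since $n$ is even, we get
\begin{equation}
c_n(F)=\sum_i[F]\cdot\prod_{j\neq i}k_j=2^{n+1}\sum_i\prod_{j\neq i}d_j .
\end{equation}
The Euler number of $X$ is half of this. Part 1 follows.

By Proposition \ref{cells}, the reduced homology of the simply connected manifold $\widetilde X$ is free of infinite rank and concentrated in degree $n$. The theorems of Hurewicz and Whitehead give part 2.

For part 3, it is enough to consider $k=n$ and the class of a lift of some $v_q$. Its image in $H_n(X;\Z)$ is represented by the composition of $v_q$ with $F\to X$. Since $v_q(-x)=\sigma(v_q(x))$, this composition factors as
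\begin{equation}
S^n\longrightarrow\R\Pro^n\longrightarrow X .
\end{equation}
Now $H_n(\R\Pro^n;\Z)=0$ because $n$ is even, so the image is zero. Every map $S^k\to X$ with $k\geq2$ lifts to $\widetilde X$, which yields the statement on Hurewicz maps.

For part 4, let $\sigma$ act antipodally on $S^\infty$, and consider the inclusion
\begin{equation}\label{borel}
X'=(F\times S^\infty)/\langle\sigma\rangle\ \subset\ K=(\widehat W\times S^\infty)/\langle\sigma\rangle .
\end{equation}
The projection $X'\to X$ is a homotopy equivalence, since $\sigma$ is free on $F$. The space $K$ is aspherical, since it is doubly covered by $\widehat W\times S^\infty$. The groups $\pi_1(X')$ and $\pi_1(K)$ are extensions of $\Z/2$ by $\pi_1(F)$ and by $\pi_1(\widehat W)$, so \eqref{borel} is an isomorphism on $\pi_1$ by Proposition \ref{cells}. Thus \eqref{borel} is the classifying map of $X$.

By the transfer, $H_*(K,X';\Z[\frac12])$ is the module of $\sigma$-coinvariants of $H_*(\widehat W,F;\Z[\frac12])$. The latter is free on the classes $[e_q]$. The map $x\mapsto-x$ of $D^{n+1}$ has degree $(-1)^{n+1}=-1$, so $\sigma_*[e_q]=-[e_q]$ for all $q$. As 2 is invertible, the coinvariants vanish. This proves part 4.
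\end{proof}

\begin{oss}
For $n=2$, the quotient of \eqref{local} by $\sigma$ is Wahl's smoothing of the singularity $\frac14(1,1)$, whose Milnor fibre is a rational homology ball \cite{Wah81}. What makes the proof work is that \emph{every} critical point of $h$ is of this kind.
\end{oss}

\begin{oss}
A totally aspherical surface of a different nature can be extracted from classical results on the Fano surface $\Phi$ of lines on a smooth cubic threefold. The space $H^2(\Phi;\Q)$ is spanned by products of classes of degree one \cite{CG72}, so $\Phi$ is totally aspherical. The group $\pi_1(\Phi)$ is a central extension of $\Z^{10}$ by $\Z/2$ \cite{Col82}. It has one end, so $\pi_2(\Phi)=0$ would make the closed 4-manifold $\Phi$ aspherical, and the torsion in $\pi_1(\Phi)$ forbids this. Part 4 of Theorem \ref{main} fails for $\Phi$, whose fundamental group has rational homology in degree 10.
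\end{oss}

\subsection{Projective examples in every dimension}

\begin{proof}[Proof of Corollary \ref{alldim}, part 1]
Let $X$ be a surface as in Theorem \ref{main}, and let $\Sigma$ be a curve of genus 2. The variety $X\times\Sigma^{n-2}$ has ample canonical bundle. The inclusion of $X\times\{\mathrm{pt}\}$ is an isomorphism on $\pi_2$. Hence $\pi_2(X\times\Sigma^{n-2})$ has infinite rank and its Hurewicz map is zero, so Observation \ref{criterion} applies. The Euler number of the product is
\begin{equation}
(-2)^{n-2}\cdot4\,(d_0d_1+d_0d_2+d_1d_2),
\end{equation}
which takes infinitely many values.
\end{proof}

\subsection{Non-K\"ahler examples}

We use two results of Gompf \cite{Gom95}. First, a closed connected oriented Lagrangian surface in a closed symplectic 4-manifold becomes symplectic after a small perturbation of the form, provided that its real homology class is non-zero. Second, the sum of two symplectic 4-manifolds along symplectic tori of equal area with trivial normal bundles is symplectic.

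\begin{proof}[Proof of Corollary \ref{alldim}, part 2]
We start from the construction of Theorem \ref{main} in dimension 2. The sum of $\iota_i$-invariant area forms on the curves $C_i$ is a K\"ahler form on $W$, and it induces one on $X$.

\begin{claim}
For a suitable regular value $t$, the surface $X$ contains a Lagrangian torus $T$ such that $H_1(T;\Q)\to H_1(X;\Q)$ is injective and $[T]\neq0$ in $H_2(X;\Q)$. Moreover, some map $v:S^2\to X\setminus T$ is non-zero in $\pi_2(X)$.
\end{claim}

\begin{claimproof}
Fix a critical point $p$ of $h$. Choose two translates $\alpha_1,\alpha_2$ of one circle subgroup of $E$, so general that the three circles $\alpha_1$, $\alpha_2$ and $h(p)-\alpha_1-\alpha_2$ miss $B_1$, $B_2$ and $B_0$, respectively. If $t$ is a regular value close to $h(p)$, then $t-\alpha_1-\alpha_2$ misses $B_0$ as well. The map $a$ in \eqref{mapa} is then \'etale over $\alpha_1\times\alpha_2$.

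Let $T$ be a component of $a^{-1}(\alpha_1\times\alpha_2)$. It is an embedded torus, and $a$ maps its rational homology injectively to that of $E^2$. The preimage of $T$ in $F$ projects to a real curve in each $C_i$, so $T$ is Lagrangian.

For $t$ close to $h(p)$, the fibre $F$ contains a small vanishing sphere in the chart \eqref{local}. This sphere has self-intersection $-2$, so it is non-zero in $\pi_2(F)=\pi_2(X)$. On it, $f_1$ takes values close to $B_1$, hence outside $\alpha_1$. Its image in $X$ therefore misses $T$.
\end{claimproof}

Let $N$ be the Kodaira--Thurston manifold \cite{Thu76}. It is a symplectic torus bundle over the torus, with symplectic fibres and with $b_1(N)=3$. The normal bundle of the Lagrangian torus $T$ is trivial. We perturb the form on $X$ to make $T$ symplectic, rescale the form on $N$, and let $M$ be the symplectic sum of $X$ and $N$ along $T$ and a fibre. Then $M$ has the same Euler number as $X$.

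The two halves of $M$ meet along a copy of $T\times S^1$. Attaching $T\times D^2$ there, we obtain the space
\begin{equation}
Z=M\cup_{T\times S^1}(T\times D^2)=X\cup_{T\times D^2}N .
\end{equation}
The group $\pi_1(T)$ injects into $\pi_1(X)$ and into $\pi_1(N)$. So the universal cover $\widetilde Z$ is a tree of copies of $\widetilde X$ and of the contractible space $\widetilde N$, glued along contractible subspaces. It follows that $\pi_2(Z)=H_2(\widetilde Z;\Z)$ is a direct sum of copies of $H_2(\widetilde X;\Z)$. This has two consequences. The Hurewicz map $\pi_2(Z)\to H_2(Z;\Z)$ is zero, by Theorem \ref{main}. Also, $v$ is non-zero in $\pi_2(Z)$. We may form the sum in a neighbourhood of $T$ that misses $v$. Then $v$ lies in $M$, and so $\pi_2(M)\neq0$.

It remains to compare $M$ with $Z$. We use rational coefficients. By excision $H_{k+1}(Z,M)\cong H_{k-1}(T)$, and the boundary map to $H_k(M)$ factors through the map $\partial$ in the exact sequence
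\begin{equation}
H_{k+1}(X)\longrightarrow H_{k-1}(T)\stackrel{\partial}{\longrightarrow}H_k(X\setminus T).
\end{equation}
The first arrow is Poincar\'e dual to the restriction $H^{3-k}(X)\to H^{3-k}(T)$. By the Claim, it is surjective for $k=1$ and $k=2$. Hence $\partial=0$, and $H_k(M)\to H_k(Z)$ is injective in these two degrees.

The case $k=2$ shows that all spherical classes of $M$ are torsion, so $M$ is totally aspherical. For $k=1$ the map is also surjective, since $H_1(Z,M)=0$. The Mayer--Vietoris sequence now gives
\begin{equation}
b_1(M)=b_1(Z)=b_1(X)+b_1(N)-2=b_1(X)+1,
\end{equation}
which is odd because $X$ is K\"ahler. The manifolds $M\times\Sigma^{n-2}$, with $\Sigma$ of genus 2, have all the required properties, and their Euler numbers take infinitely many values.
\end{proof}

\subsection{Prescribing $\pi_2$}

The proof of Theorem \ref{prescribed} is a variant of the Godeaux--Serre construction \cite{Ser58}, which was extended to reductive groups in \cite{Eke09}. In that construction the hyperplane class is non-zero on spheres. We avoid this by making the variety finite over $B$, by means of a fibre product in general position; compare \cite{Fil18}, where such fibre products make a surface finite over an abelian surface.

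We need the following form of the Lefschetz theorem \cite[Part II, Chapter 1]{GM88}. Let $P$ be a smooth connected variety, let $\varphi:P\to\Pro^s$ be a morphism with finite fibres, and let $L\subset\Pro^s$ be a general linear subspace of codimension $c<\dim P$. Then $\pi_i(\varphi^{-1}(L))\to\pi_i(P)$ is bijective for $i<\dim P-c$.

\begin{proof}[Proof of Theorem \ref{prescribed}]
If $G=0$ we take $Y=B$, so assume $G\neq0$. By a \emph{cone} we mean the spectrum of a finitely generated graded domain $R=\bigoplus_{j\geq0}R_j$ with $R_0=\C$, together with its action of $\C^*$.

\begin{claim}
There are a cone $C$ and a smooth $\C^*$-invariant open subset $C^\circ$ such that $C\setminus C^\circ$ has codimension greater than $n$, we have $\pi_2(C^\circ)\cong G$, and the coinvariants of $\pi_1(C^\circ)$ on $\pi_2(C^\circ)$ are finite.
\end{claim}

\begin{claimproof}
These properties pass to products, so we may assume that $G$ is cyclic. Fix a large integer $m$. In both cases below, $C$ is the affine quotient of a vector space $V$ by a reductive group $H$, and $V^\circ$ is the preimage of $C^\circ$.

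If $G=\Z/r$, let $H=\mathrm{PGL}_r(\C)$ act by conjugation on the space $V$ of $m$-tuples of $r\times r$ matrices. Let $V^\circ$ consist of the tuples with no common invariant subspace other than $0$ and $\C^r$. By \cite{Art69,Pro74}, $V^\circ$ is the preimage of an open set $C^\circ$, and $V^\circ\to C^\circ$ is a principal $H$-bundle. The tuples that preserve some subspace of dimension $j$ have codimension at least $(m-1)j(r-j)$.

If $G=\Z$, let $H=\mathrm{O}_2(\C)$ act on the space $V$ of $2\times m$ matrices. The quotient map is $A\mapsto A^{\mathsf T}A$, and $C$ is the variety of symmetric $m\times m$ matrices of rank at most 2. Let $C^\circ$ be the locus of rank 2. Then $V^\circ$ consists of the matrices of rank 2, and $V^\circ\to C^\circ$ is again a principal $H$-bundle.

In both cases $C^\circ$ is smooth, and $V\setminus V^\circ$ has codimension at least $m-1$. This set maps onto $C\setminus C^\circ$, and $\dim C=\dim V-\dim H$. So $C\setminus C^\circ$ has codimension at least $m-1-\dim H$, which exceeds $n$ for $m$ large. For $m\geq3$ the space $V^\circ$ is 2-connected. Therefore
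\begin{equation}
\pi_1(C^\circ)\cong\pi_0(H),\qquad \pi_2(C^\circ)\cong\pi_1(H)\cong G,
\end{equation}
and the first group acts on the second by conjugation. In the second case a reflection acts by $-1$, so the coinvariants are $\Z/2$.
\end{claimproof}

Let $c=\dim C$. By graded Noether normalization there are functions $u_1,\dots,u_c$ on $C$, homogeneous of one degree $e>0$, that define a finite surjective map $u:C\to\C^c$. Embed $B$ in some $\Pro^k$, and let $B^\times\subset\C^{k+1}\setminus\{0\}$ be the punctured affine cone over $B$. Using the diagonal action of $\C^*$, set
\begin{equation}
\overline P=(C\times B^\times)/\C^*,\qquad P=(C^\circ\times B^\times)/\C^* .
\end{equation}
These are bundles over $B$ with fibres $C$ and $C^\circ$, and they are trivial over the standard affine charts of $B$. Let $\mu_0,\dots,\mu_l$ be the monomials of degree $e$ on $\C^{k+1}$. The morphism
\begin{equation}
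\varphi:\overline P\to\Pro^{c+l},\qquad (x,y)\mapsto[u_1(x):\dots:u_c(x):\mu_0(y):\dots:\mu_l(y)]
\end{equation}
has finite fibres.

Let $L\subset\Pro^{c+l}$ be a general linear subspace of codimension $c$, and put $Y=\varphi^{-1}(L)$. The equations of $L$ express the first $c$ coordinates as linear forms in the others. So, over each standard chart of $B$, the scheme $Y$ is the fibre product of $u:C\to\C^c$ with a morphism from the chart to $\C^c$. Thus $Y\to B$ is finite and surjective, and $Y$ is projective.

By the Claim, $\overline P\setminus P$ has dimension less than $c$, so $L$ misses its image. Hence $Y\subset P$, and $Y$ is smooth of dimension $n$ by Bertini's theorem. Since $\dim P-c=n\geq3$, the Lefschetz theorem shows that $Y$ is connected and that $Y\to P$ is an isomorphism on $\pi_1$ and on $\pi_2$.

As $B$ is aspherical, the homotopy sequence of $P\to B$ gives
\begin{equation}
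\pi_2(Y)\cong\pi_2(P)\cong\pi_2(C^\circ)\cong G .
\end{equation}
The Hurewicz map of $Y$ factors through the coinvariants of $\pi_1(Y)\cong\pi_1(P)$ on this group. These are a quotient of the coinvariants of $\pi_1(C^\circ)$, and so they are finite. By Observation \ref{criterion}, $Y$ is totally aspherical. If $G$ is finite, every connected finite \'etale cover of $Y$ is projective with finite $\pi_2$, and is totally aspherical for the same reason.
\end{proof}

\begin{oss}
The surfaces of Theorem \ref{main} do not have this last property, because the vanishing spheres are homologically essential in the double cover $F$. We do not know whether there is a closed 4-manifold with $\pi_2\neq0$ all of whose finite covers are totally aspherical.
\end{oss}

\end{document}
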